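\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\linspan}{span}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}

\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
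\newtheorem{cnjIntro}[thmIntro]{Conjecture}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{Paragraph}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{qst}[lma]{Question}
\newtheorem{cnv}[lma]{Convention}

\title[Boidol's conjecture for connected groups]{Boidol's conjecture on symmetry and $*$-regularity for connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22D15, 43A20; Secondary 22D25, 22E27, 46H10}

\begin{document}

\begin{abstract}
In 1982, Boidol conjectured that a locally compact group with symmetric $L^1$-algebra is $*$-regular, and that the converse holds for almost connected groups.
We decide both implications for connected groups.
The first is true.
The second is false: we construct a simply connected, solvable Lie group which is $*$-regular but not symmetric.
\end{abstract}

\maketitle

\section{Introduction}

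Two classical properties of a locally compact group $G$ express that $L^1(G)$ behaves like its enveloping algebra $C^*(G)$.
The group is \emph{symmetric}, or \emph{Hermitian}, if every self-adjoint element of $L^1(G)$ has real spectrum.
It is \emph{$*$-regular} if $I \cap L^1(G)$ is dense in $I$ for every closed ideal $I \subseteq C^*(G)$.
In the language of Austad and Thiel \cite{AT24}, the $*$-regular groups are the amenable groups with the ideal separation property.

The study of $*$-regularity goes back to Boidol, Leptin, Sch\"urman and Vahle \cite{BLSV78}, who established it for groups of polynomial growth.
Boidol characterized the $*$-regular exponential Lie groups by a condition on the Lie algebra \cite{Boi80}, and the $*$-regular connected groups by the way their primitive ideals are induced \cite{Boi82a}.
On the side of symmetry, work of Leptin and Poguntke \cite{LP79} led to Poguntke's theorem that an exponential Lie group is symmetric if and only if it is $*$-regular \cite{Pog83}.
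The expected general picture was formulated by Boidol in \cite{Boi82b}, and is recalled in the introduction of \cite{AT24}.

\begin{cnjIntro}[Boidol]
\label{cnj:Boidol}
\leavevmode
\begin{enumerate}
\item Every symmetric locally compact group is $*$-regular.
\item Every almost connected, $*$-regular group is symmetric.
\end{enumerate}
\end{cnjIntro}

For discrete groups, (1) follows from Omland's recent theorem that finitely generated symmetric groups are virtually nilpotent \cite{Oml26}, since $*$-regularity is a local property \cite[Corollary~1]{Boi82b}.
For general connected groups, we are not aware of a previous proof or refutation of either statement.

We show that (2) is false, and that (1) is true for connected groups.
In both results symmetry can be replaced by a weaker property: following \cite{SW20}, call $G$ \emph{quasi-Hermitian} if every self-adjoint element of $C_c(G)$ has real spectrum in $L^1(G)$.

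\begin{thmIntro}
\label{thm:Counterexample}
There is a family $(G_\theta)_{\theta \in \RR}$ of simply connected, unimodular, solvable Lie groups of dimension $14$ with the following properties.
\begin{enumerate}
\item No $G_\theta$ is quasi-Hermitian. In particular, no $G_\theta$ is symmetric; see Proposition~\ref{prp:NotSymmetric}.
\item The group $G_\theta$ is $*$-regular if and only if $\theta$ is irrational; see Propositions~\ref{prp:Irrational} and~\ref{prp:Periodic}.
\end{enumerate}
\end{thmIntro}

\begin{thmIntro}
\label{thm:Positive}
Every connected, quasi-Hermitian, locally compact group is $*$-regular.
In particular, this holds for every connected, symmetric group; see Theorem~\ref{thm:Connected}.
\end{thmIntro}

Thus, among connected groups, symmetry is strictly stronger than $*$-regularity.
The examples also show that an extension of a $*$-regular group by the circle need not be $*$-regular; see Corollary~\ref{cor:Extension}.

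Both theorems rest on one principle.
Suppose that the matrix coefficients of a representation $\pi$ decay exponentially along a homomorphism $\lambda \colon G \to \RR$.
Then $\tau \mapsto \pi \otimes e^{i\tau\lambda}$ is an analytic family of representations of $L^1(G)$, and the norm of a self-adjoint element with real spectrum is constant along this family.
In a connected symmetric group, this forces every primitive ideal to be induced from a subgroup which has polynomial growth modulo the kernel of the representation, and Theorem~\ref{thm:Positive} follows.

The groups in Theorem~\ref{thm:Counterexample} have the form $N \rtimes \RR$ with $N$ two-step nilpotent.
On the part of $\widehat{N}$ where exponential growth is visible, the flow has an invariant torus, and this destroys symmetry.
For irrational $\theta$ the flow has no periodic point there, and this gives $*$-regularity.
The difficulty is that the linear flow behind a Mautner group always has periodic orbits on the coordinate planes.
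We remove them by adding a drift which vanishes only away from these planes.

Several ingredients are taken from earlier work.
The criterion in Section~\ref{sec:Determined} is in substance the sufficiency part of Boidol's theorem in \cite{Boi82a}; see also \cite{Ung12}.
Continuing unitary representations analytically to representations on $L^p$-spaces is a known method for non-symmetric exponential groups; see \cite{Pog83, HLM05}.
Estimating matrix coefficients through the spectral measure of an abelian subgroup is a standard device; see \cite[Chapter~V]{HT92}.
Finally, $G_\theta$ combines features of the Mautner group and of Boidol's four-dimensional group, for which see \cite{LL20}.

We do not settle Conjecture~\ref{cnj:Boidol}(1) for arbitrary locally compact groups.
Our results also leave open whether all discrete, amenable groups are $*$-regular, a question raised in \cite{AT24}.

\medskip

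Section~\ref{sec:Determined} contains the criterion for $*$-regularity, and Section~\ref{sec:Decay} the analytic principle described above.
We prove Theorem~\ref{thm:Positive} in Section~\ref{sec:Connected} and Theorem~\ref{thm:Counterexample} in Section~\ref{sec:Example}.

\section{A criterion for \texorpdfstring{$*$}{*}-regularity}
\label{sec:Determined}

This section fixes notation and reduces $*$-regularity to an invariance property of irreducible representations under twisting by characters (Proposition~\ref{prp:Criterion}).

\begin{cnv}
Representations of groups are strongly continuous and unitary.
We write $\ker\pi$ for the kernel of $\pi$ in $C^*(G)$.
Weak containment $\varrho \prec \pi$ means $\ker \pi \subseteq \ker\varrho$, and $\sim$ denotes weak equivalence.
We let $\Hom(G,\RR)$ be the space of continuous homomorphisms, and for $\lambda \in \Hom(G,\RR)$ we set
\[
\pi^\lambda(g) := e^{i\lambda(g)}\pi(g).
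\]
Spectra of elements of $L^1(G)$ are taken in the unitization.
\end{cnv}

We use two results on growth.
Groups of polynomial growth are $*$-regular \cite[Satz~2]{BLSV78}.
A connected Lie group has polynomial growth if and only if all eigenvalues of all $\Ad(g)$ have modulus one \cite{Gui73, Jen73}.

Following \cite{Ung12}, a closed ideal $I \subseteq C^*(G)$ is \emph{$L^1$-determined} if $I \cap L^1(G)$ is dense in $I$.
The closure of $I \cap L^1(G)$ is a closed ideal.
Hence $I$ is $L^1$-determined if and only if every representation annihilating $I \cap L^1(G)$ annihilates $I$.

\begin{lma}
\label{lma:Determined}
Let $G$ be a locally compact group, and let $\pi$ be a representation of~$G$.
\begin{enumerate}
\item
Finite intersections of $L^1$-determined ideals are $L^1$-determined.
\item
If $\pi$ is trivial on a closed, normal subgroup $H$ such that $G/H$ is $*$-regular, then $\ker\pi$ is $L^1$-determined.
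\item
Let $M$ be a closed, normal subgroup with $G/M \cong \RR^k$ for some $k \geq 0$.
Assume that $\pi^\lambda \prec \pi$ for all $\lambda \in \Hom(G,\RR)$ vanishing on $M$, and that $\ker(\pi|_M) \subseteq C^*(M)$ is $L^1$-determined.
Then $\ker\pi$ is $L^1$-determined.
\end{enumerate}
\end{lma}
\begin{proof}
(1)
For closed ideals $I$ and $J$, the products $ab$ with $a \in I$ and $b \in J$ span a dense subspace of $I \cap J$.
Now approximate $a$ from $I \cap L^1(G)$ and $b$ from $J \cap L^1(G)$.

For (2) and (3), let $\varrho$ be a representation annihilating $\ker\pi \cap L^1(G)$.
We need to show that $\varrho \prec \pi$.

(2)
For $h \in H$ and $f \in L^1(G)$ we have $\delta_h * f - f \in \ker \pi$, so $\varrho$ is trivial on $H$.
Thus $\pi$ and $\varrho$ are representations of $G/H$.
Since $L^1(G) \to L^1(G/H)$ is surjective, $\varrho$ annihilates every element of $L^1(G/H)$ annihilated by $\pi$.
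As $G/H$ is $*$-regular, we get $\varrho \prec \pi$.

(3)
Let $a \in \ker(\pi|_M) \cap L^1(M)$, viewed as a finite measure on $G$.
For $f \in L^1(G)$ we have $f * a \in \ker\pi \cap L^1(G)$, and so $\varrho(f)\,\varrho|_M(a) = 0$.
Hence $\varrho|_M(a) = 0$, and by assumption $\varrho|_M \prec \pi|_M$.
The regular representation $L$ of $G/M$ is weakly equivalent to the sum of all characters of $G/M$.
Induction and tensor products preserve weak containment \cite[Appendix~F.3]{BHV08}, so
\[
\varrho \prec \varrho \otimes L \cong \Ind_M^G(\varrho|_M) \prec \Ind_M^G(\pi|_M) \cong \pi \otimes L \prec \pi. \qedhere
\]
\end{proof}

\begin{prp}
\label{prp:Criterion}
Let $G$ be a locally compact group.
For $j = 1,\ldots,m$, let $H_j \subseteq M_j$ be closed, normal subgroups of $G$ such that $G/M_j$ is a vector group and $M_j/H_j$ has polynomial growth.
Assume that for every irreducible representation $\pi$ there is $j$ such that
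\begin{enumerate}
\item[(a)] $\pi$ is trivial on $H_j$, and
\item[(b)] $\pi^\lambda \sim \pi$ for all $\lambda \in \Hom(G,\RR)$ vanishing on $M_j$.
\end{enumerate}
Then $G$ is $*$-regular.
\end{prp}
\begin{proof}
Let $I \subseteq C^*(G)$ be a closed ideal.
Let $\pi_j$ be the direct sum of the irreducible representations which annihilate $I$ and satisfy (a) and (b) for the index $j$.
Then $I = \bigcap_j \ker\pi_j$, and $\pi_j$ again satisfies (a) and (b).
By Lemma~\ref{lma:Determined}(2), the ideal $\ker(\pi_j|_{M_j})$ is $L^1$-determined.
By Lemma~\ref{lma:Determined}(3) so is $\ker\pi_j$, and by Lemma~\ref{lma:Determined}(1) so is $I$.
\end{proof}

\section{Decay of matrix coefficients and twisting by characters}
\label{sec:Decay}

We first show that exponential decay of matrix coefficients makes the norm of an element with real spectrum invariant under twisting (Theorem~\ref{thm:ConstantNorm}).
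We then derive such decay from the structure of the Lie algebra (Lemma~\ref{lma:AbelianIdeal}).

\begin{dfn}
\label{dfn:Decay}
Let $G$ be a locally compact group, and let $\lambda \in \Hom(G,\RR)$.
A representation $\pi$ \emph{decays along $\lambda$} if it has a cyclic vector $\eta$ such that, for some $C, \varepsilon > 0$,
\[
|\langle \pi(g)\eta, \eta \rangle| \leq C e^{-\varepsilon|\lambda(g)|} \qquad (g \in G).
\]
\end{dfn}

\begin{pgr}
\label{pgr:Analytic}
In the situation of Definition~\ref{dfn:Decay}, every vector $\xi$ in the dense subspace $\mathcal{D} := \linspan \pi(G)\eta$ satisfies the same estimate, with the same $\varepsilon$ and a constant depending on $\xi$.
Consider the strip $\Sigma := \{ z \in \CC : |\operatorname{Im} z| < \varepsilon \}$.
For a unit vector $\xi \in \mathcal{D}$ and $z \in \Sigma$, define a functional on the unitization of $L^1(G)$ by
\[
\psi_z^\xi(\gamma 1 + b) := \gamma + \int_G b(g) \langle \pi(g)\xi, \xi \rangle e^{iz\lambda(g)} \, dg .
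\]
There is a constant $C_\xi$ with $\|\psi^\xi_z\| \leq C_\xi$ for all $z \in \Sigma$, and $z \mapsto \psi_z^\xi(a)$ is holomorphic for each $a$.
For real $\tau$ we have $\psi_\tau^\xi(a) = \langle \pi^{\tau\lambda}(a)\xi, \xi \rangle$.
\end{pgr}

\begin{thm}
\label{thm:ConstantNorm}
Let $G$ be a locally compact group, and let $\pi$ be a representation that decays along $\lambda \in \Hom(G,\RR)$.
If $f \in L^1(G)$ is self-adjoint and has real spectrum in $L^1(G)$, then $\tau \mapsto \|\pi^{\tau\lambda}(f)\|$ is constant on $\RR$.
\end{thm}
\begin{proof}
Write $\pi_\tau := \pi^{\tau\lambda}$.
The function $\tau \mapsto \|\pi_\tau(f)\|$ is continuous, because $\tau \mapsto e^{i\tau\lambda}f$ is continuous in $L^1(G)$.
It therefore suffices to prove the following: if $\|\pi_\tau(f)\| \leq r$ for all $\tau$ in a compact interval $J$ of positive length, then $\|\pi_\tau(f)\| \leq r$ for all $\tau \in \RR$.

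Fix $\tau \in \RR \setminus J$ and a real number $x$ with $|x| > r$.
We show that $x$ is not in the spectrum of $\pi_\tau(f)$.
Set
\[
c := (|x| - r)^2 > 0, \qquad a := \exp\big( -(f - x1)^2 \big).
\]
Since $f$ has real spectrum, the spectrum of $a$ lies in $(0,1]$, and so $\limsup_n \|a^n\|^{1/n} \leq 1$.
For $t \in J$, the spectral theorem gives $\|\pi_t(a)\| \leq e^{-c}$.

Let $\xi \in \mathcal{D}$ be a unit vector.
The holomorphic function $z \mapsto \psi_z^\xi(a^n)$ is bounded by $C_\xi\|a^n\|$ on $\Sigma$, and by $e^{-cn}$ on $J$.
Let $\omega > 0$ be the harmonic measure of $J$ at the point $\tau$ in the domain $\Sigma \setminus J$.
It does not depend on $\xi$ or $n$.
The two-constants theorem \cite[Section~4.3]{Ran95} gives
\[
\langle \pi_\tau(a)^n \xi, \xi \rangle = \psi_\tau^\xi(a^n) \leq e^{-cn\omega} \big( C_\xi \|a^n\| \big)^{1-\omega}.
\]
Taking $n$-th roots, we see that the spectral measure of the positive operator $\pi_\tau(a)$ at $\xi$ is supported in $[0, e^{-c\omega}]$.
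Since $\mathcal{D}$ is dense, we get $\|\pi_\tau(a)\| \leq e^{-c\omega} < 1$.
If $x$ were in the spectrum of $\pi_\tau(f)$, then $1$ would be in the spectrum of $\pi_\tau(a)$, which is impossible.
\end{proof}

\begin{cor}
\label{cor:Twist}
Let $G$ be a quasi-Hermitian group, and let $\pi$ be a representation that decays along $\lambda$.
Then $\pi^{\tau\lambda} \sim \pi$ for all $\tau \in \RR$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:ConstantNorm}, applied to $f^* * f$, gives $\|\pi^{\tau\lambda}(f)\| = \|\pi(f)\|$ for all $f \in C_c(G)$.
\end{proof}

\begin{lma}
\label{lma:AbelianIdeal}
Let $G$ be a connected Lie group with Lie algebra $\fg$, and let $\fz \subseteq \fb$ be ideals of $\fg$ with $\fb$ abelian.
Suppose that there are $\lambda \in \Hom(G,\RR)$ and a Euclidean norm on $\fb/\fz$ such that
\[
\|\Ad(g)v\| = e^{\lambda(g)}\|v\| \qquad (g \in G,\ v \in \fb/\fz).
\]
Let $\pi$ be an irreducible representation of $G$.
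\begin{enumerate}
\item
If $\fz = 0$ and $\pi$ is non-trivial on $\exp\fb$, then $\pi^{\tau\lambda} \cong \pi$ for all $\tau \in \RR$.
\item
If some $Y \in \fg$ satisfies $[Y,\fz] = 0$ and $[Y,\fb] \subseteq \fz$, and $\pi$ is non-trivial on $\exp[Y,\fb]$, then $\pi$ decays along $\lambda$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $E$ be the projection-valued measure on $\fb^*$ with
\[
\pi(\exp v) = \int_{\fb^*} e^{i\ell(v)} \, dE(\ell) \qquad (v \in \fb).
\]
For the action $g\ell := \ell \circ \Ad(g^{-1})$ we have $\pi(g)E(S)\pi(g)^{-1} = E(gS)$.
By a \emph{fibre} we mean a coset of $\fz^\perp \cong (\fb/\fz)^*$ in $\fb^*$, with the metric given by the dual norm.
An element $g \in G$ maps fibres to fibres and multiplies distances in them by $e^{-\lambda(g)}$.

\medskip

(1)
The projection $E(\{0\})$ commutes with $\pi(G)$ and is not the identity, so it vanishes.
Hence $U := \int \|\ell\|^{i\tau} \, dE(\ell)$ is a unitary.
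We have
\[
\pi(g) U \pi(g)^{-1} = \int \|g^{-1}\ell\|^{i\tau} \, dE(\ell) = e^{i\tau\lambda(g)} U,
\]
and thus $U^{-1}\pi(g)U = \pi^{\tau\lambda}(g)$.

\medskip

(2)
Set $g_s := \exp(sY)$, and $w(\ell) := \ell \circ \ad Y|_{\fb} \in \fz^\perp$ for $\ell \in \fb^*$.
Since $(\ad Y)^2 \fb = 0$, we have $g_s\ell = \ell - s\,w(\ell)$.
So $s \mapsto g_s\ell$ runs through a line in a single fibre, at speed $\|w(\ell)\|$.

By assumption, $E$ is not concentrated on $\{w = 0\}$.
Choose $\delta > 0$ and a compact set $\Omega \subseteq \fb^*$ such that $E(\Omega) \neq 0$ and $\|w\| \geq \delta$ on $\Omega$.
Let $\eta_0$ be a unit vector in the range of $E(\Omega)$, and set $\mu := \langle E(\cdot)\eta_0, \eta_0\rangle$.
Choose $s_0 > 0$ so small that
\[
\eta := \int_0^{s_0} \pi(g_s)\eta_0 \, ds \neq 0.
\]
Then $E(\Omega')\eta = \eta$ for the compact set $\Omega' := \bigcup_{0 \leq s \leq s_0} g_s\Omega$.

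Let $S \subseteq \fb^*$ be a Borel set meeting each fibre in a set of diameter at most $d$.
For $\ell \in \Omega$, the set of $s$ with $g_s\ell \in S$ has Lebesgue measure at most $d/\delta$.
The Cauchy--Schwarz inequality and Fubini's theorem give
\[
\|E(S)\eta\|^2
\leq s_0 \int_0^{s_0} \|E(S)\pi(g_s)\eta_0\|^2 \, ds
= s_0 \int_0^{s_0} \mu(g_s^{-1}S) \, ds
\leq \frac{s_0 d}{\delta}.
\]
Let $d_0$ bound the diameters of the intersections of $\Omega'$ with the fibres.
For $S = g\Omega'$ we may take $d = d_0e^{-\lambda(g)}$.
Since $\pi(g)\eta$ lies in the range of $E(g\Omega')$, we obtain
\[
|\langle \pi(g)\eta, \eta \rangle|
\leq \|\eta\| \, \|E(g\Omega')\eta\|
\leq \|\eta\| \Big( \frac{s_0 d_0}{\delta} \Big)^{1/2} e^{-\lambda(g)/2}.
\]
The left side does not change when $g$ is replaced by $g^{-1}$, so the estimate holds with $|\lambda(g)|$ in place of $\lambda(g)$.
Finally, $\eta$ is cyclic because $\pi$ is irreducible.
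\end{proof}

\section{Connected symmetric groups are \texorpdfstring{$*$}{*}-regular}
\label{sec:Connected}

Here we prove Theorem~\ref{thm:Positive}.
The main step is Proposition~\ref{prp:Roots}, which says that a primitive ideal is invariant under twisting by every root that survives modulo the kernel of the representation.

We use two facts about quasi-Hermitian groups.
They are amenable \cite{SW20}.
They are also closed under quotients, since $L^1(G) \to L^1(G/H)$ is a $*$-homomorphism mapping $C_c(G)$ onto $C_c(G/H)$.

\begin{lma}
\label{lma:Similarity}
Let $G$ be a connected, amenable Lie group, and let $W$ be an irreducible, finite-dimensional, real $G$-module.
Then there are a Euclidean norm on $W$ and $\lambda_W \in \Hom(G,\RR)$ such that $\|gv\| = e^{\lambda_W(g)}\|v\|$ for all $g \in G$ and $v \in W$.
\end{lma}
\begin{proof}
By amenability, $G = RS$, where $R$ is the radical and $S$ is a compact Levi subgroup; see \cite[Chapter~3]{Pat88}.
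The ideal $[\fg,\fr]$ acts trivially on every irreducible module \cite[Chapter~I, \S5.3]{Bou89}.
Hence the operators coming from $R$ commute with $G$.
By Schur's lemma they generate a field isomorphic to $\RR$ or $\CC$.
The elements of modulus one in this field commute with the image of $S$, and together with it they generate a compact group.
Any Euclidean norm invariant under this compact group has the required property.
\end{proof}

For an ideal $\fk \subseteq \fg$, we call the homomorphisms $\lambda_W$, where $W$ ranges over the composition factors of the $G$-module $\fg/\fk$, the \emph{roots of $\fg/\fk$}.
The eigenvalues of $\Ad(g)$ on $W$ have modulus $e^{\lambda_W(g)}$, and those of $\ad X$ have real part $d\lambda_W(X)$.
By the Jordan--H\"older theorem, the roots of $\fg/\fk$ are among the finitely many roots of $\fg$.

\begin{prp}
\label{prp:Roots}
Let $G$ be a connected, quasi-Hermitian Lie group, and let $\pi$ be an irreducible representation.
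Let $\fk_\pi$ be the Lie algebra of $K_\pi := \{ g \in G : \pi(g) = 1 \}$.
Then $\pi^\lambda \sim \pi$ for every $\lambda$ in the linear span of the roots of $\fg/\fk_\pi$.
\end{prp}
\begin{proof}
Replacing $G$ by $G/K_\pi$, we may assume that $K_\pi$ is trivial.
The set
\[
\Lambda_0 := \big\{ \mu \in \Hom(G,\RR) : \pi^{\tau\mu} \sim \pi \text{ for all } \tau \in \RR \big\}
\]
is a linear subspace, because twisting preserves weak equivalence.
Suppose that some root does not belong to $\Lambda_0$.
In a composition series of $\fg$ by ideals, let $\fv/\fa$ be the lowest factor whose root $\lambda$ is not in $\Lambda_0$.
Then all composition factors of $\fa$ have roots in $\Lambda_0$.

Choose $X \in \fg$ such that $d\mu(X) = 0$ for all $\mu \in \Lambda_0$ and $r := d\lambda(X) \neq 0$.
Decompose $\fg = \bigoplus_{s \in \RR} \fg_s$ according to the real parts of the eigenvalues of $\ad X$.
Then $[\fg_s,\fg_t] \subseteq \fg_{s+t}$, and every ideal is the sum of its intersections with the spaces $\fg_s$.
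The choice of $X$ gives $\fa \subseteq \fg_0$ and $\fv = \fa \oplus \fv_r$, where $\fv_r := \fv \cap \fg_r$.
Since $\fa$ and $\fv$ are ideals, it follows that
\begin{equation}
\label{eq:Brackets}
[\fg_s,\fa] = 0 \quad \text{for } s \neq 0, \qquad\qquad
[\fg_s,\fv_r] = 0 \quad \text{for } s \notin \{0,-r\}.
\end{equation}
Set
\[
\fz := [\fg_{-r},\fv_r] \subseteq \fa, \qquad \fb := \fv_r \oplus \fz.
\]

\emph{Claim: The subspaces $\fz$ and $\fb$ are ideals, $\fb$ is abelian, and $\fb/\fz \cong \fv/\fa$ as $G$-modules.}
The algebra $\fg_0$ preserves $\fg_{-r}$ and $\fv_r$, and hence also $\fz$.
Together with \eqref{eq:Brackets}, this shows that $\fz$ and $\fb$ are ideals.
By \eqref{eq:Brackets} we have $[\fv_r,\fv_r] = 0$ and $[\fv_r,\fz] = 0$.
Moreover, $\fa$ commutes with $\fg_{-r}$ and with $\fv_r$, and therefore with $\fz$.
In particular $[\fz,\fz] = 0$, so $\fb$ is abelian.
The natural map $\fb \to \fv/\fa$ is surjective with kernel $\fz$, which completes the proof of the claim.

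\medskip

By the claim and Lemma~\ref{lma:Similarity}, we are in the setting of Lemma~\ref{lma:AbelianIdeal}.
If $\fz = 0$, then part~(1) of that lemma gives $\lambda \in \Lambda_0$.
If $\fz \neq 0$, choose $Y \in \fg_{-r}$ with $[Y,\fv_r] \neq 0$.
Then $[Y,\fz] = 0$ by \eqref{eq:Brackets}, and $0 \neq [Y,\fb] \subseteq \fz$.
By part~(2), $\pi$ decays along $\lambda$, and Corollary~\ref{cor:Twist} gives $\lambda \in \Lambda_0$.
In both cases we have a contradiction.
\end{proof}

\begin{thm}
\label{thm:Connected}
Every connected, quasi-Hermitian, locally compact group is $*$-regular.
\end{thm}
\begin{proof}
A connected, locally compact group $G$ is the inverse limit of Lie groups $G/K$ with $K$ compact, and $G$ is $*$-regular if all these quotients are; see \cite[Lemma~9]{Boi82a} or \cite[Section~3]{AT24}.
We may therefore assume that $G$ is a Lie group.

For an irreducible representation $\pi$, let $\Lambda(\pi)$ be the span of the roots of $\fg/\fk_\pi$.
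Only finitely many subspaces $\Lambda \subseteq \Hom(G,\RR)$ arise in this way.
For each of them, define closed, normal subgroups
\[
M_\Lambda := \bigcap_{\lambda \in \Lambda} \ker\lambda, \qquad
H_\Lambda := M_\Lambda \cap \bigcap_{\Lambda(\pi) = \Lambda} K_\pi.
\]
The natural homomorphism $G \to \Lambda^*$ is surjective, so $G/M_\Lambda \cong \Lambda^*$ is a vector group.
Consequently $M_\Lambda$ is connected, and the homomorphisms $G \to \RR$ vanishing on $M_\Lambda$ are exactly the elements of $\Lambda$.

If $\Lambda(\pi) = \Lambda$ and $g \in M_\Lambda$, then all eigenvalues of $\Ad(g)$ on $\fg/\fk_\pi$ have modulus one.
By finite dimensionality, the Lie algebra of $M_\Lambda/H_\Lambda$ embeds equivariantly into a finite direct sum of such modules $\fg/\fk_\pi$.
Hence $M_\Lambda/H_\Lambda$ has polynomial growth.

By Proposition~\ref{prp:Roots}, every irreducible $\pi$ satisfies (a) and (b) of Proposition~\ref{prp:Criterion} for the pair $H_{\Lambda(\pi)} \subseteq M_{\Lambda(\pi)}$.
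Thus $G$ is $*$-regular.
\end{proof}

\begin{rmk}
For exponential Lie groups, Theorem~\ref{thm:Connected} recovers one direction of Poguntke's equivalence \cite{Pog83}, without using his classification of simple modules.
\end{rmk}

\section{A \texorpdfstring{$*$}{*}-regular solvable Lie group that is not symmetric}
\label{sec:Example}

We construct the groups $G_\theta = N \rtimes \RR$ and compute the flow on $\widehat{N}$ (Lemma~\ref{lma:Orbits}).
We then prove $*$-regularity for irrational $\theta$ (Proposition~\ref{prp:Irrational}), failure of symmetry for all $\theta$ (Proposition~\ref{prp:NotSymmetric}), and failure of $*$-regularity for rational $\theta$ (Proposition~\ref{prp:Periodic}).

\begin{pgr}
\label{pgr:Construction}
Let $\fn$ be the $13$-dimensional real Lie algebra with basis
\[
Z,\ P,\ Q, \qquad X_j,\ X_j',\ U_j,\ U_j',\ Y_j \quad (j = 1,2),
\]
whose only non-zero brackets of basis elements are, up to antisymmetry,
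\[
[P,Q] = Z, \qquad [X_j,X_j'] = Z, \qquad [Y_j,X_j] = U_j', \qquad [Y_j,X_j'] = -U_j.
\]
All brackets are central, so the Jacobi identity holds and $\fn$ is two-step nilpotent.
Let $N$ be the corresponding simply connected group.

Define linear maps $D, R_1, R_2$ on $\fn$ by
\begin{gather*}
DP = P, \quad DQ = -Q, \quad DX_j = U_j, \quad DX_j' = U_j', \quad DY_j = -Z, \\
R_jX_j = X_j', \quad R_jX_j' = -X_j, \quad R_jU_j = U_j', \quad R_jU_j' = -U_j,
\end{gather*}
with all other basis vectors sent to zero.
The map $D$ is a derivation: it annihilates $[\fn,\fn]$, it sends every basis vector other than $P$ and $Q$ into the centre, and $[DP,Q] + [P,DQ] = 0$.
The map $R_j$ is a derivation because it rotates the pairs $(X_j,X_j')$ and $(U_j,U_j')$ in the same way.
The three derivations commute and have trace zero.

Let $\TT := \RR/2\pi\ZZ$.
We obtain commuting actions of $\RR$ and $\TT^2$ on $N$ which preserve Haar measure:
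\[
\beta_t := \exp(tD), \qquad \rho_{(s_1,s_2)} := \exp(s_1R_1 + s_2R_2).
\]
For $\theta \in \RR$, we set
\[
\alpha_t := \beta_t \circ \rho_{(t,\theta t)}, \qquad G_\theta := N \rtimes_\alpha \RR, \qquad G' := N \rtimes_\beta \RR.
\]
These are simply connected, unimodular, solvable Lie groups of dimension $14$.
On each of them, $\lambda$ denotes the projection onto $\RR$.
The ideal $\fh := \linspan\{P,Q,Z\}$ is invariant under all three derivations, and we set $H := \exp\fh$.
\end{pgr}

By Kirillov's theory \cite{CG90}, the algebra $C^*(N)$ acts by compact operators in each irreducible representation, and $\widehat{N} = \Prim C^*(N)$ is identified with the set of coadjoint orbits in $\fn^*$.
This identification is compatible with automorphisms, and it is a homeomorphism \cite{Bro73}.
A representation is trivial on a connected, normal subgroup if and only if its orbit annihilates the corresponding ideal.

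For $\ell \in \fn^*$, we denote the values of $\ell$ on the basis by the corresponding lower-case letters, and we set
\[
w_j := u_j + iu_j', \qquad c_j := y_j + \frac{x_ju_j + x_j'u_j'}{z},
\]
where $c_j$ is defined when $z \neq 0$.

\begin{lma}
\label{lma:Orbits}
\leavevmode
\begin{enumerate}
\item
The coadjoint orbits in $\{z \neq 0\}$ are exactly the level sets of the function $(z,w_1,w_2,c_1,c_2)$.
On $\{z = 0\}$, the functions $p$ and $q$ are constant on orbits.
\item
The map $\ell \mapsto \ell \circ \beta_t \circ \rho_{(s_1,s_2)}$ fixes $z$ and acts by
\[
p \mapsto e^tp, \qquad q \mapsto e^{-t}q, \qquad w_j \mapsto e^{-is_j}w_j, \qquad c_j \mapsto c_j + t\,\frac{|w_j|^2 - z^2}{z}.
\]
\end{enumerate}
\end{lma}
\begin{proof}
(1)
Since $\fn$ is two-step nilpotent, the orbit of $\ell$ is $\{ \ell + \ell \circ \ad A : A \in \fn \}$.
We may take
\[
A = a_0P + b_0Q + \sum_j (a_jX_j + a_j'X_j' + b_jY_j).
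\]
Adding $\ell \circ \ad A$ leaves $z, u_j, u_j'$ unchanged, and it changes the other coordinates by
\begin{gather*}
\Delta p = -b_0z, \qquad \Delta q = a_0z, \\
\Delta x_j = -a_j'z + b_ju_j', \qquad \Delta x_j' = a_jz - b_ju_j, \qquad \Delta y_j = -a_ju_j' + a_j'u_j.
\end{gather*}
This gives the statement for $z = 0$.
For $z \neq 0$ it gives $\Delta c_j = 0$.
It also shows that each orbit in $\{z \neq 0\}$ contains a point with $p = q = x_j = x_j' = 0$ for $j = 1,2$.
At this point $y_j = c_j$, so the point is determined by $(z,w_1,w_2,c_1,c_2)$.

(2)
Composition with $\beta_t$ multiplies $p$ and $q$ by $e^t$ and $e^{-t}$, and it sends $x_j$, $x_j'$, $y_j$ to $x_j + tu_j$, $x_j' + tu_j'$, $y_j - tz$.
Composition with $\rho_{(s_1,s_2)}$ multiplies both $x_j + ix_j'$ and $w_j$ by $e^{-is_j}$, and therefore fixes $c_j$.
\end{proof}

\begin{prp}
\label{prp:Irrational}
If $\theta$ is irrational, then $G_\theta$ is $*$-regular.
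\end{prp}
\begin{proof}
\emph{Claim: The flow $\alpha$ is free on the set of coadjoint orbits that do not annihilate $\fh$.}
Suppose that the orbit of $\ell$ is fixed by $\alpha_t$ for some $t \neq 0$, and apply Lemma~\ref{lma:Orbits}.
If $z \neq 0$, then invariance of $c_j$ gives $|w_j| = |z| > 0$ for $j = 1,2$.
Invariance of $w_1$ and $w_2$ then gives $e^{it} = e^{i\theta t} = 1$, which is impossible for irrational $\theta$.
So $z = 0$.
Then $e^tp = p$ and $e^{-t}q = q$, and hence $\ell$ annihilates $\fh$.
The claim follows.

\medskip

Let $A$ be the kernel of $C^*(N) \to C^*(N/H)$.
Then $A \rtimes \RR$ is the kernel of $C^*(G_\theta) \to C^*(G_\theta/H)$, and by the claim $\RR$ acts freely on $\Prim A$.
We use the theorem of Gootman and Rosenberg \cite{GR79}: if a second countable, amenable group acts on a separable $C^*$-algebra, and the action on the primitive ideal space is free, then every primitive ideal of the crossed product is the kernel of a representation induced from the coefficient algebra.
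Kernels of such induced representations are invariant under the dual action.
Hence so is every primitive ideal of $A \rtimes \RR$.

Let $\pi$ be an irreducible representation of $G_\theta$ that is non-trivial on $H$.
Then $\pi$ and $\pi^{\tau\lambda}$ are non-zero on $A \rtimes \RR$, and their restrictions to this ideal have the same kernel.
Therefore $\pi^{\tau\lambda} \sim \pi$ for all $\tau \in \RR$.
Thus $\pi$ satisfies (a) and (b) of Proposition~\ref{prp:Criterion} for the pair $\{1\} \subseteq N$, and $N$ has polynomial growth.

The remaining irreducible representations satisfy (a) and (b) for the pair $H \subseteq G_\theta$.
On $\fn/\fh$, the map $D$ is nilpotent and commutes with $R_1 + \theta R_2$, so $D + R_1 + \theta R_2$ has purely imaginary eigenvalues there.
Hence $G_\theta/H$ has polynomial growth, and Proposition~\ref{prp:Criterion} applies.
\end{proof}

\begin{pgr}
\label{pgr:Sigma}
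Let $\sigma_0 \in \widehat{N}$ correspond to the orbit
\[
z = 1, \qquad w_1 = w_2 = 1, \qquad c_1 = c_2 = 0.
\]
By Lemma~\ref{lma:Orbits}, the stabilizer of $\sigma_0$ in $\RR \times \TT^2$ is $\RR \times \{0\}$.
Since every multiplier on $\RR$ is trivial, Mackey's theory \cite{Mac58} shows that $\sigma_0$ extends to an irreducible representation $\sigma$ of $G'$.

Now let $\Gamma \subseteq \RR \times \TT^2$ be a closed, connected subgroup, and let $\lambda \colon N \rtimes \Gamma \to \RR$ be the $\RR$-coordinate.
This includes the groups $G'$ and $G_\theta$.
Apply Lemma~\ref{lma:AbelianIdeal}(2) with
\[
\fb = \linspan\{P,Z\}, \qquad \fz = \RR Z, \qquad Y = Q.
\]
It shows that \emph{every irreducible representation of $N \rtimes \Gamma$ that is non-trivial on $\exp(\RR Z)$ decays along $\lambda$}.
In particular, $\sigma$ does.
\end{pgr}

The next proof transfers a non-real spectrum from $G'$ to $G_\theta$ through a Banach algebra that is contained in both group algebras.

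\begin{prp}
\label{prp:NotSymmetric}
For every $\theta \in \RR$, there is a self-adjoint $f \in C_c(G_\theta)$ whose spectrum in $L^1(G_\theta)$ is not real.
\end{prp}
\begin{proof}
Let $B \subseteq L^1(N)$ be the closed $*$-subalgebra of $\rho$-invariant functions.
It is invariant under $\beta$, and it contains an approximate identity for $L^1(N)$ consisting of functions in $C_c(N)$.
Choose $k \in B \cap C_c(N)$ such that the compact operator $T := \sigma_0(k)$ is non-zero.
For an even function $h \geq 0$ in $C_c(\RR)$ with integral one, let $f := k * h * k^*$, where the convolution of measures is taken in $G'$.
Explicitly,
\[
f(\,\cdot\,,t) = h(t) \; k * (k^* \circ \beta_{-t}) \in B.
\]
Then $f$ is a self-adjoint element of $C_c(G')$, and
\[
\sigma^{\tau\lambda}(f) = \int_\RR e^{i\tau t} h(t) \, T\sigma(t)T^* \, dt.
\]
Since $T$ is compact, $t \mapsto T\sigma(t)T^*$ is norm continuous.
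If the support of $h$ is small enough, then $\sigma(f)$ is close to $TT^*$ and hence non-zero.
Fix such an $h$.
By the Riemann--Lebesgue lemma for Bochner integrals, $\|\sigma^{\tau\lambda}(f)\| \to 0$ as $\tau \to \infty$.
So $\tau \mapsto \|\sigma^{\tau\lambda}(f)\|$ is not constant.
Since $\sigma$ decays along $\lambda$, Theorem~\ref{thm:ConstantNorm} shows that the spectrum of $f$ in $L^1(G')$ is not real.

Both $L^1(G')$ and $L^1(G_\theta)$ have the underlying Banach space $L^1(\RR,L^1(N))$.
In $L^1(G_\theta)$, the operations are
\[
(F_1 * F_2)(t) = \int_\RR F_1(s) * \big( F_2(t-s) \circ \alpha_{-s} \big) \, ds, \qquad
F^*(t) = \big( F(-t) \circ \alpha_{-t} \big)^*.
\]
In $L^1(G')$ they are given by the same formulas with $\beta$ in place of $\alpha$.
The actions $\alpha$ and $\beta$ agree on $B$.
Hence $\mathcal{B} := L^1(\RR,B)$ is a closed $*$-subalgebra of both group algebras, and it inherits the same operations from both.
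It contains $f$, which is therefore also a self-adjoint element of $C_c(G_\theta)$.

Suppose that the spectrum of $f$ in $L^1(G_\theta)$ is real.
Then its complement in $\CC$ is connected, so $f$ has the same spectrum in the closed subalgebra $\mathcal{B}$.
The spectrum of $f$ in $L^1(G')$ is contained in its spectrum in $\mathcal{B}$, and so it is real.
This is a contradiction.
\end{proof}

Propositions~\ref{prp:Irrational} and~\ref{prp:NotSymmetric} disprove Conjecture~\ref{cnj:Boidol}(2).
The following result completes the proof of Theorem~\ref{thm:Counterexample}.

\begin{prp}
\label{prp:Periodic}
Let $\Gamma \subseteq \RR \times \TT^2$ be a closed, connected subgroup such that $\Gamma \cap (\RR \times \{0\}) = t_0\ZZ \times \{0\}$ for some $t_0 > 0$.
Then $N \rtimes \Gamma$ is not $*$-regular.
In particular, $G_\theta$ is not $*$-regular for rational $\theta$.
\end{prp}
\begin{proof}
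Set $G := N \rtimes \Gamma$.
The stabilizer of $\sigma_0$ in $\Gamma$ is $t_0\ZZ$, and $\Gamma/t_0\ZZ$ is compact.
By Lemma~\ref{lma:Orbits}, the $\Gamma$-orbit of $\sigma_0$ is closed in $\widehat{N}$ and homeomorphic to $\Gamma/t_0\ZZ$.
Consider the quotient of $C^*(G)$ corresponding to this closed, invariant set.
By Green's imprimitivity theorem \cite[Theorem~17]{Gre78}, it is Morita equivalent, through induction, to
\[
\mathcal{K} \rtimes t_0\ZZ \cong \mathcal{K} \otimes C^*(t_0\ZZ),
\]
where $\mathcal{K} = \sigma_0(C^*(N))$ is the algebra of compact operators.
Let $\pi$ be the representation of $G$ induced from the restriction of $\sigma$ to $N \rtimes t_0\ZZ$.
It follows that $\pi$ is irreducible, and that $\tau \mapsto \ker\pi^{\tau\lambda}$ is a homeomorphism from the circle $\RR/(2\pi/t_0)\ZZ$ onto a closed subset of $\Prim C^*(G)$.
Hence, for a sufficiently short compact interval $J$ of positive length, the closed ideals
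\[
I_J := \bigcap_{\tau \in J} \ker\pi^{\tau\lambda}, \qquad I_\RR := \bigcap_{\tau \in \RR} \ker\pi^{\tau\lambda}
\]
are distinct.

By Paragraph~\ref{pgr:Sigma}, $\pi$ decays along $\lambda$.
Let $f \in I_J \cap L^1(G)$.
For each unit vector $\xi \in \mathcal{D}$, the holomorphic function $z \mapsto \psi_z^\xi(f)$ of Paragraph~\ref{pgr:Analytic} vanishes on $J$, and hence identically.
By polarization and density, $f \in I_\RR$.
So $I_J$ and $I_\RR$ have the same intersection with $L^1(G)$, and $G$ is not $*$-regular.

For the last statement, take $\Gamma = \{ (t,t,\theta t) : t \in \RR \}$.
\end{proof}

\begin{cor}
\label{cor:Extension}
There is a connected, solvable Lie group that is not $*$-regular but contains a $*$-regular, closed, normal subgroup with quotient $\TT$.
\end{cor}
\begin{proof}
Let $\Gamma := \{ (t,t,s) : t \in \RR,\ s \in \TT \}$.
By Proposition~\ref{prp:Periodic}, applied with $t_0 = 2\pi$, the group $N \rtimes \Gamma$ is not $*$-regular.
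It contains every $G_\theta$ as a closed, normal subgroup with quotient $\TT$.
Now take $\theta$ irrational and apply Proposition~\ref{prp:Irrational}.
\end{proof}

In the proof of Theorem~\ref{thm:Connected}, connectedness ensures that the roots are homomorphisms on the whole group.
A finite component group may permute the roots, and then Proposition~\ref{prp:Criterion} no longer applies.
For almost connected groups, what remains of Conjecture~\ref{cnj:Boidol} is therefore the following.

\begin{qst}
Is every symmetric Lie group with finitely many connected components $*$-regular?
\end{qst}

\end{document}
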